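# A short proof of the classification of simple irreducible subgroups of $E_6$, $E_7$ and $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Thomas's classification of the connected simple irreducible subgroups of rank at least 2 in $E_6$, $E_7$ and $E_8$, in every characteristic. Like the original, the proof starts from the list of maximal connected subgroups. From there it needs no non-abelian cohomology, no classification of nilpotent orbits and no machine computation.

## 1. Introduction

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p$, with $p=\infty$ in characteristic 0. Following Serre, a closed subgroup is *irreducible* if it lies in no proper parabolic subgroup, and *reducible* otherwise.

For exceptional $G$, the connected simple irreducible subgroups of rank at least 2 are known from Dynkin [D] in characteristic 0, and from Liebeck–Seitz [LS1] for $p>7$. Stewart [S] treated $F_4$ for all $p$. Thomas [T1, Theorems 1–3] treated $E_6,E_7,E_8$ for all $p$, and his memoir [T2] builds on that result. Later Craven, Stewart and Thomas [CST] found a maximal $F_4<E_8$ for $p=3$. It is missing from [LS2], hence from [T1], and must be added to the list.

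The proof in [T1] is the only one I know. It proves irreducibility by comparing the composition factors of each candidate with those of subgroups of Levi subgroups. It uses the classifications in [S] and [LS1]. It also has four hard reducibility lemmas: two use non-abelian cohomology and tables of nilpotent centralisers, and two use finite subgroups and Magma.

**What is new** here is the proof, which has three main ingredients.

1. A criterion on zero weights (Lemma 1) settles irreducibility and conjugacy together for most of the list.
2. Comparing two reductions modulo $p$ of the same characteristic 0 subgroup (Proposition 4) gives three of the four hard lemmas at once, and also the case needed from [S].
3. The fourth, concerning $G_2<E_8$ for $p=7$, reduces to the fact that a degenerate plane in $\mathfrak{sl}_2$ is a Borel subalgebra (Proposition 6).

Lemma 3 and Proposition 5 adapt arguments of [T1] and are proved here. No result of [T1], [T2] or [S] is assumed.

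## 2. The theorem

Central isogenies do not affect the problem, so we take $G$ adjoint. We write $L(G)$ for its Lie algebra and $V_{27},V_{56}$ for the minimal modules of the simply connected $E_6,E_7$. Modules are denoted by their dimensions, with $*$ for the dual and $[r]$ for a Frobenius twist. Branching rules are identities of characters.

We use the following subgroups of maximal rank. The last column is the group of diagram automorphisms of $M$ preserving the character of $L(G)/L(M)$.

| $G$ | $M$ | $L(G)/L(M)$ | $N_{\operatorname{Aut}G}(M)/M$ |
|---|---|---|---|
| $E_6$ | $A_2^3$ | $(3,3,3)+$ dual | $S_3\times2$ |
| $E_7$ | $A_7$ | $\Lambda^4 8$ | $2$ |
| | $A_2A_5$ | $(3^*,\Lambda^26)+$ dual | $2$ |
| $E_8$ | $D_8$ | a half-spin module $S$ | $1$ |
| | $D_4^2$ | $(8_1,8_1)+(8_2,8_2)+(8_3,8_3)$ | $S_3\times 2$ |
| | $A_8$ | $\Lambda^39+$ dual | $2$ |
| | $A_4^2$ | $(5,10)+(10,5^*)+$ duals | $4$ |
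| | $A_2E_6$ | $(3^*,27)+$ dual | $2$ |
| | $A_2^4$ | the nonzero words of $\mathcal C$ | $GL_2(3)$ |

Here $\mathcal C=\mathcal C^\perp\subset\mathbb F_3^4$ is the tetracode. Its nonzero words are
$$\pm(0,1,1,1),\quad\pm(1,-1,1,0),\quad\pm(1,0,-1,1),\quad\pm(1,1,0,-1),$$
and the entries $1,-1,0$ stand for the modules $3,3^*,1$.

**Diagonal subgroups.** Suppose the simple factors $Y_1,\dots,Y_n$ of a semisimple group have the same simply connected cover $H$. Let $\Delta(r_1,\dots,r_n)$ be the image of $H$ under $(F^{r_1},\dots,F^{r_n})$, where $F$ is the Frobenius map. In type $A$, an entry $r^*$ means $F^r$ followed by duality. The least twist is always normalised to be 0, and all twists are 0 if $p=\infty$.

For $D_4$ we also need graph automorphisms $\iota,\tau$ of orders $2,3$. For $B_2$, let $\sigma$ be the special isogeny if $p=2$, and $F$ if $p$ is an odd prime.

**Named subgroups.**

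- $\tilde A_2<G_2$ ($p=3$) and $\tilde D_4<C_4<F_4$ ($p=2$) are generated by short root groups.
- In $E_6$, the subgroups $C_4$ and $G_2$ are the maximal ones, except that for $p=2$ and $p=7$ respectively they are the maximal subgroups of $F_4$.
- $A_2^{(6)}<A_5$ acts on $S^23$. The subgroup $A_2^{(27)}<E_6$ is the maximal $A_2$ if $p\ge5$, and is $\tilde A_2$ in the maximal $G_2$ if $p=3$.
- $\mathrm{Spin}_9$ on its spin module and $Sp_4\times Sp_4$ on $4\otimes4$ each give two classes of subgroups of $D_8$. In the class marked $\ddagger$, all weights on $S$ lie in the root lattice, so the subgroup is adjoint. In the class marked $\dagger$, none does.

**Theorem.** Let $G=E_6,E_7$ or $E_8$. Every subgroup in the following table is irreducible. Every proper connected simple irreducible subgroup of rank at least 2 is conjugate to exactly one of them, under $\operatorname{Aut}G$ for $E_6$ and under $G$ otherwise.

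| $G$ | Row | Subgroups | Conditions |
|---|---|---|---|
| $E_6$ | 1 | $F_4$, $C_4$, $G_2$, $\tilde D_4$ $(p=2)$, $A_2^{(27)}$ $(p\ge3)$ | |
| | 2 | $\Delta(r,s)<A_2\tilde A_2<A_2G_2$ | $p=3$, $r\ne s$ |
| | 3 | diagonal subgroups of $A_2^3$ except $\Delta(0,0,0)$ | up to permuting entries and dualising all three |
| $E_7$ | 4 | maximal $A_2$ | $p\ge5$ |
| | 5 | $\Delta(r,s)<G_2G_2<G_2C_3$ | $p=2$, $r\ne s$ |
| | 6 | $A_7$; $SO_8<A_7$ $(p\ne2)$ | |
| | 7 | $\Delta(r,s),\ \Delta(r,s^*)<A_2A_2^{(6)}<A_2A_5$ | $p\ne2$; omit $\Delta(0,0)$ if $p=3$ |
| $E_8$ | 8 | maximal $B_2$ $(p\ge5)$, maximal $F_4$ $(p=3)$ | |
| | 9 | $\Delta(r,s)<G_2G_2<G_2F_4$ | $p=7$, $r\ne s$ |
| | 10 | $D_8$, $A_8$ | |
| | 11a | in $D_8$: $B_7$, $B_4^\dagger$, and $(1,\sigma^m)<(B_2^2)^\dagger$ | $m>0$ |
| | 11b | in $D_8$: $A_3$ on $15+1$; $B_2$ on $5^{[r]}+10^{[s]}+1$ $(r\ne s)$ or on $5+5^{[r]}+5^{[s]}+1$ $(0<r<s)$ | $p\ne2$ |
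| | 12 | $B_4^\ddagger$; $\Delta(0,r)<(B_2^2)^\ddagger$ | $p\ne2$, $r\ge0$ |
| | 13 | in $D_4^2$: $(1,\tau)$, $(1,\theta F^r)$, and $\Delta(0,r)<B_3B_3$ | $\theta\in\{1,\iota,\tau\}$, $r>0$ |
| | 14 | $A_2<A_8$ on $3\otimes3^{[r]}$ or $3\otimes3^{*[r]}$ | $p\ne3$, $r>0$ |
| | 15 | $\Delta(0,0),\ \Delta(0,r),\ \Delta(0,r^*)<A_4^2$ | $r>0$ |
| | 16 | $\Delta(a,b,c,d)<A_2^4$ | $b,c,d$ not all equal, up to cyclic permutation of $b,c,d$ |
| | 17 | $\Delta(r,s)<A_2A_2^{(27)}<A_2E_6$ | $p\ge3$ |
| | 18 | $\Delta(a,b,c)$ $(a\ne b)$ and $\Delta(a,b^*,c)$ in $A_2(A_2\tilde A_2)<A_2E_6$ | $p=3$, $b\ne c$ |

In row 13 the two factors $B_3$ fix vectors in $8_1$ and $8_2$ respectively.

Apart from the $F_4$ in row 8, these are the classes listed in [T1]. There, $\Delta(0,0)$ of row 12 appears as $B_2$ on $5+10+1$, row 14 is placed in $D_4^2$ (see Proposition 4), and row 16 has different representatives (see §8.5).

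## 3. Quoted results

**(F1)** [BT], [LT, Lemma 2.1]. A connected irreducible subgroup $X$ is semisimple and has finite centraliser. Every connected overgroup $M$ of $X$ is semisimple, and $X$ is $M$-irreducible. A subgroup of $M$ is $M$-irreducible exactly when its projection to each simple factor is irreducible.

**(F2)** The centraliser of a nontrivial unipotent element of $G$, or of a nonzero nilpotent element of $L(G)$, is reducible [BT], [K]. A semisimple element of either is centralised by a maximal torus. By Jordan decomposition, a connected irreducible subgroup centralising a nontrivial element of $G$ or $L(G)$ therefore lies in a proper connected subgroup of maximal rank.

**(F3)** [LT, Lemma 2.2]. Irreducibility in $SL(V)$ means irreducibility on $V$. A connected subgroup is irreducible in $Sp(V)$ or $SO(V)$ if $V$ is an orthogonal sum of inequivalent nondegenerate irreducible submodules. The converse holds, except that for $p=2$ an irreducible subgroup of $D_n$ may instead be irreducible in the stabiliser $B_{n-1}$ of a nonsingular vector.

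**(F4)** [LS2], [CST]. The reductive maximal connected subgroups with no factor $A_1$ are as follows. Each is unique up to automorphisms of the ambient algebraic group.

- $G_2$: $A_2$, $\tilde A_2$ $(p=3)$.
- $F_4$: $B_4$, $A_2\tilde A_2$, $C_4$ $(p=2)$, $G_2$ $(p=7)$.
- $E_6$: $A_2^3$, $F_4$, $C_4$ $(p\ne2)$, $A_2G_2$, $G_2$ $(p\neq7)$, $A_2$ $(p\ge5)$.
- $E_7$: $A_7$, $A_2A_5$, $G_2C_3$, $A_2$ $(p\ge5)$.
- $E_8$: $D_8$, $A_8$, $A_4^2$, $A_2E_6$, $G_2F_4$, $B_2$ $(p\ge5)$, $F_4$ $(p=3)$.

We use these standard descriptions (see [LS2, §10]):
$$
\begin{aligned}
V_{27}{\downarrow}A_2^3&=(3,3^*,1)+(1,3,3^*)+(3^*,1,3), & V_{27}{\downarrow}A_2G_2&=(3,7)+(6^*,1),\\
V_{56}{\downarrow}A_7&=\Lambda^28+\Lambda^28^*, & V_{56}{\downarrow}G_2C_3&=(7,6)+(1,14),\\
L(E_6)/L(A_2G_2)&=(8,7), & L(E_8)/L(G_2F_4)&=(7,26).
\end{aligned}
$$
The 14 for $C_3$ has highest weight $001$. On $V_{27}$, the subgroup $F_4$ has character $26+1$, while $G_2$ and $A_2^{(27)}$ have the Weyl characters of highest weights $20$ and $22$. The factor $G_2$ of $A_2G_2<E_6$ has connected centraliser $F_4$ in $E_8$.

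All graph automorphisms of the following subgroups are induced in the ambient group: $\tilde A_2<G_2$; $D_4,\tilde D_4<F_4$; $A_2^{(27)}<E_6$; and $SO_8<E_7$ for $p\ne2$.

**(F5)** Dimensions of small irreducible modules are taken from [Lü] and Steinberg's tensor product theorem.

## 4. Three lemmas

Let $X$ be a connected subgroup of $G$ with maximal torus $T_X$. The group
$$E(X)=\langle X,C_G(T_X)\rangle$$
does not depend on the choice of $T_X$. Let $M$ be a semisimple overgroup of $X$. Call $X$ *tight in $M$* if 0 is not a weight of $X$ on $L(G)/L(M)$. Say that $X$ *fills $M$* if $\langle X,C_M(T_X)\rangle=M$.

**Lemma 1.**

(a) $X$ is tight in $M$ if and only if $E(X)\le M$. If $X$ is tight in $M$ and $M$-irreducible, then it is $G$-irreducible.

(b) If $X$ fills $M$, then $E(X)\ge M$, with equality exactly when $X$ is tight in $M$. Hence if $X,X'$ fill $M$ and $X$ is tight, any automorphism of $G$ taking $X$ to $X'$ normalises $M$.

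*Proof.* Centralisers of tori are connected, and their Lie algebras are the zero weight spaces. So tightness means $C_G(T_X)=C_M(T_X)$. This gives (b) and the first part of (a).

Suppose $X$ is tight and lies in a proper parabolic subgroup $P$. A maximal torus $T$ of $P$ containing $T_X$ lies in $M$. Write $P=P_G(\lambda)$ with $\lambda\ne0$ a cocharacter of $T$. Then $X$ lies in the proper parabolic subgroup $P_M(\lambda)$ of $M$. ∎

If $X$ is $M$-irreducible, then $\langle X,C_M(T_X)\rangle$ is semisimple of maximal rank in $M$. So $X$ automatically fills $M$ when all factors of $M$ have type $A$.

The next lemma is a form of the Brauer–Nesbitt principle for reductive groups; compare [BHKT, §4]. We give a direct proof. Let $p<\infty$. Let $K$ be a finite extension of the fraction field of the Witt ring of $k$, with valuation ring $R$ and uniformiser $\pi$. Regard $G$ as a split group over $R$.

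**Lemma 2.** Let $\varphi,\psi:H\to G$ be homomorphisms over $R$, with $H$ split semisimple.

(a) If $\varphi_{\bar K}$ has reducible image, so does $\varphi_k$.

(b) If $\varphi_{\bar K}$ and $\psi_{\bar K}$ are conjugate and $\varphi_k$ has irreducible image, then $\varphi_k$ and $\psi_k$ are conjugate.

*Proof.* We may enlarge $K$. By smoothness, $H(R)\to H(k)$ is onto.

(a) For a standard parabolic $P$ we have $G(K)=G(R)P(K)$. So after conjugation by $G(R)$, the group $\varphi(H(R))$ lies in $P(K)\cap G(R)=P(R)$ for some proper $P$. Now reduce modulo $\pi$.

(b) The Cartan decomposition says that $G(K)=\bigcup_\lambda G(R)\lambda(\pi)G(R)$. So after conjugating $\varphi$ and $\psi$ by elements of $G(R)$, we have $\psi=\lambda(\pi)\varphi\lambda(\pi)^{-1}$.

Grade the Lie algebra over $R$ by $\lambda$, as $\bigoplus L_i$. For $h\in H(R)$, conjugation by $\lambda(\pi)$ multiplies the block $L_j\to L_i$ of $\operatorname{Ad}\varphi(h)$ by $\pi^{i-j}$. The result is integral, so the blocks with $i<j$ vanish modulo $\pi$. Thus $\varphi_k$ has image in $P_G(\lambda)$, and irreducibility forces $\lambda=0$. ∎

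**Lemma 3.** If $X$ is simple of rank at least 2 and reducible, then the dimensions of its composition factors refine one of the following partitions. Exponents denote repetition.

- On $V_{27}$: $(16,10,1)$, $(15,6^2)$.
- On $V_{56}$: $(27^2,1^2)$, $(32,12^2)$, $(21^2,7^2)$, $(15^2,10^2,3^2)$.
- On $L(E_8)$: $(133,56^2,1^3)$, $(91,64^2,14^2,1)$, $(63,56^2,28^2,8^2,1)$, $(48^2,45,30^2,16^2,8,3^2,1)$, $(40^2,30^2,24,20^2,15,10^2,4^2,1)$.

*Proof.* The image of $X$ in the Levi factor of a maximal parabolic containing it has the same composition factors. This image projects trivially to any factor $A_1$. If there is such a factor, delete its node from the Dynkin diagram instead.

So the image lies in a Levi subgroup $D_5$ or $A_5$ of $E_6$; $E_6,D_6,A_6$ or $A_2A_4$ of $E_7$; or $E_7,D_7,A_7,A_2D_5$ or $A_3A_4$ of $E_8$. The partitions are their branching rules. ∎

## 5. Reducible subgroups

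Below, $PGL_3<D_4$ is the image of the adjoint representation of $SL_3$. In every characteristic, each subgroup in the next proposition means the reduction of the integral model specified in the proof.

**Proposition 4.**

(a) The subgroups $\Delta(0,0,0)<A_2^3<E_6$ and $Sp_8,\mathrm{Spin}_7<A_7<E_7$ are reducible for all $p$.

(b) In each row of the table below, $Y$ and $Y'$ have the same characters on $L(G)$, and they are conjugate if either is irreducible. For $p=p_0$ both are reducible.

| $G$ | $Y$ | $Y'$ | $p_0$ |
|---|---|---|---|
| $F_4$ | the untwisted diagonal of adjoint type in $A_2\tilde A_2$ | $PGL_3<D_4<B_4$ | 3 |
| $E_7$ | $\Delta(0,0)<A_2A_2^{(6)}$ | $PGL_3<SO_8<A_7$ | 3 |
| $E_8$ | $SL_3\otimes SL_3<A_8$ | $PGL_3^2<D_4^2<D_8$ | 3 |
| $E_8$ | $B_4^\ddagger<D_8$ | $SO_9<A_8$ | 2 |
| $E_8$ | $(B_2^2)^\ddagger<D_8$ | $SO_5^2<A_4^2$ | 2 |

*Proof. Characteristic 0.* These facts are classical [D], [LS1], but the proofs are short. Here a semisimple subgroup is reducible exactly when it fixes a nonzero vector of $L(G)$. For (a), use the determinant in $3\otimes3\otimes3$, and the square of the symplectic form or the Cayley form in $\Lambda^48$.

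In the first three rows, $Y'$ is the fixed group of a triality of $D=D_4$ or $D_4^2$. This triality is induced by an element $t\in G$ of order 3. It permutes cyclically the three summands of $L(G)/L(D)$, which have dimension $8$, $35$ and $64$ in the respective rows. So $C_G(t)$ has dimension $8+8$, $8+35$ or $16+64$, and its type is $A_2\tilde A_2$, $A_2A_5$ or $A_8$.

For $PGL_3$ we have $28=8+10+10^*$ and $35=27+8$. So $Y'$ fixes no vector of $L(G)$ and is irreducible in $C_G(t)^\circ$. Being adjoint, it is conjugate to $Y$.

In the last two rows, use a Chevalley involution of $E_8$. Its centraliser is $D_8$, and its fixed groups in $A_8$ and $A_4^2$ are the groups $Y'$. Their summands on $L(G)$ have dimensions $36,44,84^2$ and $10^2,14^2,50^4$, so they are irreducible in $D_8$.

By (F3), $B_4$ acts on the spin module, and $B_2^2$ acts on $4\otimes4$ or on $5+10+1$. The latter would give a 5-dimensional summand of $L(G)$. Since $Y'$ is adjoint, it is in the class $\ddagger$.

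*Characteristic $p$.* Subsystem subgroups are defined over $\mathbb Z$. So are the representations involved, with their invariant forms, and maps from simply connected groups lift along central isogenies. The only form needing care is that of $PGL_3<D_4$. Take the lattice
$$\mathfrak{sl}_3(R)+R\cdot\operatorname{diag}(1,1,-2)/\sqrt3 .$$
It is $SL_3$-stable because $\operatorname{diag}(1,1,-2)$ is the identity modulo 3, and the form $\operatorname{tr}(x^2)/2$ is unimodular on it.

Now apply Lemma 2 to the simply connected covers, composing with a graph automorphism if necessary. This proves everything except the last assertion.

For $p=p_0$, the factors of $Y'$ on the natural module of $B_4,A_7,D_8,A_8,A_4$ have dimensions
$$(7,1,1),\quad(7,1),\quad(7,7,1,1),\quad(8,1),\quad(4,1)$$
respectively. By (F3), $Y'$ is reducible, and hence so is $Y$. ∎

**Proposition 5.** The subgroups $\Delta(0,0)<A_2\tilde A_2<E_6$ for $p=3$, and $\Delta(0,0)<G_2G_2<E_7$ for $p=2$, are reducible.

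*Proof.* As in [T1], we find a fixed vector. Let $X$ be the subgroup.

In the first case let $M=A_2G_2$, and let $V$ be the 77-dimensional submodule of $L(E_6)$. Its $M$-factors are $(7,7),(1,7'),(7,1)$ and two copies of $U=(1,7)$. Here $7'$ is the twist of $7$ by the special isogeny.

In the second case let $M=G_2C_3$ and $V=V_{56}$. The factors are $(6,6),(1,8)$ and two copies of $U=(1,6)$.

In each case $X$ fixes a nonzero vector in both of the first two factors. For $7\otimes7$ and $6\otimes6$ this is self-duality. For $7'$, the special isogeny maps $\tilde A_2$ onto the long root $SL_3$, which fixes a vector of $7$. The $X$-module $8$ is self-dual with factors $6,1,1$, so it has a trivial submodule.

The module $V$ has a nondegenerate invariant form. Let $N$ be a maximal totally isotropic $M$-submodule. Since $V/N^\perp\cong N^*$, the module $N$ is $0$ or $U$. Every simple submodule of $N^\perp/N$ is nondegenerate, so $N^\perp/N$ is semisimple. Hence $\dim(N^\perp/N)^X\ge2$.

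As an $X$-module, $U$ is a Weyl module modulo a trivial line, so $\dim H^1(X,N)\le1$. Therefore $V^X\ne0$.

Suppose $X$ is irreducible. In $E_6$, (F2) puts $X$ in $A_2^3$. But $X$ has a 15-dimensional factor of highest weight $21$ on $V_{27}$, while the factors of $A_2^3$ have dimension 9. In $E_7$, the group $X$ lies in a proper connected subgroup of dimension at least $133-56=77$, contrary to (F4). ∎

**Proposition 6.** For $p=7$, the subgroup $X=\Delta(0,0)<G_2G_2<G_2F_4$ of $G=E_8$ is reducible.

*Proof.* Write $A$ for the factor $G_2$ of $G_2F_4$. With respect to the invariant form,
$$L(G)=L(A)\perp L(F_4)\perp(V\otimes W),\qquad \dim V=7,\quad\dim W=26.$$
Let $\Sigma$ be the space of self-adjoint operators on $V$, and $\Sigma_0$ its trace zero subspace. Since $p=7$, the scalars $k$ lie in $\Sigma_0$, and $W\cong\Sigma_0/k$ is an irreducible $X$-module.

*Step 1: a form of rank at most one.* Let $c_v$ be the cross product with $v\in V$, a skew operator. Define an $X$-map
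$$\Phi:\Sigma/k\to\operatorname{Hom}(V,W)\subset L(G),\qquad \Phi(s)(v)=[c_v,s]\bmod k.$$
Let $\beta$ be the pullback of the invariant form.

Since $\Sigma^X=k$ and $X$ is perfect, $\Sigma/k$ has no nonzero fixed vector. So $W$ is not a direct summand of $\Sigma/k$, and therefore $\beta$ vanishes on $W\times W$. The induced pairing of $W$ with the trivial module $\Sigma/\Sigma_0$ also vanishes. Thus, for some $c\in k$,
$$\beta(s,s')=c\operatorname{tr}(s)\operatorname{tr}(s').\tag{1}$$

*Step 2: two vectors.* Let $t\in X$ be an involution. Its centraliser is $H_1=JJ'$, with $J$ a long and $J'$ a short root $SL_2$. Its eigenspaces on $V$ are $V_+=(1,3)$ and $V_-=(2,2)$.

Choose a maximal torus of $J'$, with normaliser $N'$ in $J'$ and fixed line $\ell\subset V_+$. Let $H_2\cong SL_3$ be the connected stabiliser of $\ell$ in $X$, and put $H_0=JN'$. Then $t\in H_0$. Also $X=\langle H_1,H_2\rangle$, since $H_1$ is maximal connected.

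Let $u_1,u_2$ be the images under $\Phi$ of the orthogonal projections onto $V_+$ and $\ell$. Then $u_i$ is fixed by $H_i$ and by $H_0$.

Each $u_i$ is nonzero. Indeed, a commutator with either projection has rank at most 6, so it is scalar only if it is zero; and neither subspace is stable under all $c_v$. The two vectors are not proportional, since $\operatorname{Hom}_X(V,W)=0$. By (1), they span a degenerate plane in $L(G)^{H_0}$.

*Step 3: $L(G)^{H_0}\cong\mathfrak{sl}_2$.* The eigenspaces of $t$ on $W$ are $W_-=(2,2)+(2,4)$ and $W_+=(1,5)+(3,3)$, of dimensions 12 and 14. So the centraliser of $t$ in $F_4$ is $A_1C_3$, acting as $2\otimes6$ and $1\otimes14$. The trace of $t$ on $L(G)$ is $-2-4+(-1)\cdot2=-8$, so $C_G(t)=D_8$. Let $E$ be its natural module.

The subgroup $C_3$ commutes with $C_A(t)A_1$, of type $A_1^3$. It must therefore act on $E$ as $6+6$ plus four trivial summands, with connected centraliser $Sp_2\times SO_4$. The factors of this $SO_4$ are root subgroups $SL_2$ of $G$. The short root factor of $C_A(t)$ is not one, since it has weight 3 on $L(A)$. So it is the $Sp_2$.

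Next consider the projection of $H_1$ to $A_1C_3$. The group $J$ acts nontrivially on $W_+$, hence on the $6$. Its weights on $W_-=2\otimes6$ are $\pm1$, so it acts trivially on the $2$. The character of $W_-$ now forces $2=(1,2)$ and $6=(2,3)$. Consequently
$$E{\downarrow}H_1=(2,1)\otimes(1,2)\ \oplus\ (1,2)\otimes(2,3)=(2,2)\oplus(2,2)\oplus(2,4).$$

Under $N'$, the module $4$ is the sum of $2$ and an irreducible module with weights $\pm3$. So $E{\downarrow}H_0=E_1^{\oplus3}\oplus E_2$, where $E_1,E_2$ are inequivalent irreducible orthogonal modules of dimension 4.

Hence $C=C_G(H_0)^\circ$ has type $A_1$, acting as $SO_3$ on the multiplicity space, and $L(G)^{H_0}=L(C)$. On $L(D_8)$ the invariant form is a nonzero multiple of the trace form of $E$, so it is nondegenerate on $L(C)$.

*Step 4: a common parabolic.* A degenerate plane in $\mathfrak{sl}_2$ is a Borel subalgebra, and the form has rank one on it. So $c\neq0$. By (1), both $u_i$ are non-isotropic, hence semisimple. They span the Lie algebras of maximal tori $T_1,T_2$ of one Borel subgroup $B$ of $C$.

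In the coordinates of $D_8$, the torus $T_i$ has direction $(1,1,1,1,0,0,0,0)$. Its weights on $L(G)$ are thus $0,\pm\alpha,\pm2\alpha$, where $\alpha$ is a root of $C$. As $p=7$, this gives $H_i\le C_G(u_i)^\circ=C_G(T_i)$.

Choose a cocharacter $\lambda\ne0$ of $T_1$ with $B\le P_G(\lambda)$. This proper parabolic contains $C_G(T_1)$ and its $B$-conjugate $C_G(T_2)$. Hence it contains $\langle H_1,H_2\rangle=X$. ∎

## 6. Subgroups in no proper subgroup of maximal rank

From now on $X$ is a proper connected simple subgroup of rank at least 2. If $X$ is irreducible, then by (F1) none of its connected overgroups has a factor $A_1$, so (F4) applies. Call $X$ *primitive* if it is irreducible and lies in no proper connected subgroup of maximal rank.

Let $X$ be primitive, and let $Y$ be a simple factor of a connected overgroup. By (F2), the projection $X_Y$ centralises no nontrivial element of $Y$ or $L(Y)$. So it lies in no semisimple subgroup with nontrivial scheme-theoretic centre. This excludes $SL_3<G_2$, the subgroups $B_4,A_2\tilde A_2<F_4$, and $C_2^2<C_4$.

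By (F3), a proper irreducible simple subgroup of $C_4$ of rank at least 2 lies in $C_2^2$, unless $p=2$ and it is $D_4$, $B_3$ or $A_2$ acting irreducibly. The last two are centralised by graph automorphisms of $\tilde D_4$, which are induced in $F_4$. Therefore:

- if $Y=G_2$, then $X_Y=G_2$ or $\tilde A_2$ $(p=3)$;
- if $Y=F_4$, then $X_Y=F_4$, $G_2$ $(p=7)$, or $C_4,\tilde D_4$ $(p=2)$;
- if $Y=C_4$ and $p\ne2$, then $X_Y=C_4$.

Also, the only irreducible subgroup of $C_3$ of type $A_2$ or $G_2$ is $G_2$ for $p=2$. So (F4) and Propositions 5 and 6 leave exactly rows 1, 2, 4, 5, 8 and 9.

These subgroups are irreducible. Those that are not maximal have a composition factor too large for Lemma 3. Its dimension is 26 or 27 in row 1, and in rows 2, 5, 9 it is
$$3^{[r]}\otimes7^{[s]},\qquad 6^{[r]}\otimes6^{[s]},\qquad 7^{[r]}\otimes26^{[s]}.$$
These factors, together with the repeated factor $6^{[s]}$ of $V_{56}$ in row 5, distinguish the listed subgroups of each type.

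Those of type $A_2$ or $B_2$ are indeed primitive: they are maximal, or have a factor of dimension greater than 9 on $V_{27}$. The other types do not occur in the remaining rows for the same $G$.

It remains to treat the subgroups of maximal rank in (F4).

## 7. Maximal rank in $E_6$ and $E_7$

We need one observation on weights of $SL_3$.

**(∗)** *A tensor product of three twists of $3$ or $3^*$ has weight 0 only if the three factors are isomorphic, or $p=2$ and they have the form $U,U,U^{*[1]}$.*

Indeed, the weights of $3$ and $3^*$ form a regular hexagon, and none is divisible by $p$. Suppose $q_1u_1+q_2u_2+q_3u_3=0$, where the $u_i$ are such weights and $1=q_1\le q_2\le q_3$ are powers of $p$. Reduction modulo $p$ gives $q_2=1$. Then either $q_3=1$ and the $u_i$ are at angles of $120^\circ$, or $q_3=2$ and $u_1=u_2=-u_3$.

**$A_2^3<E_6$.** The candidates are the diagonal subgroups, and $\Delta(0,0,0)$ is reducible by Proposition 4. By (∗), all others are tight, except $\Delta(0,0,1^*)$ for $p=2$ and its images under $S_3\times2$. That subgroup has factors $9,9,8,1$ on $V_{27}$, so it is irreducible by Lemma 3. Lemma 1 now gives row 3, including non-conjugacy.

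**$A_7<E_7$.** The candidates are $A_7$, $Sp_8$, $SO_8$, $\mathrm{Spin}_7$ and $PGL_3$ $(p\ne3)$. Proposition 4 removes $Sp_8$ and $\mathrm{Spin}_7$. For $p=2$ it also removes $SO_8$ and $PGL_3$, which lie in $Sp_8$.

Otherwise $SO_8$ and $PGL_3$ have factors $28^2$ and $10^4,8^2$ on $V_{56}$, so they are irreducible by Lemma 3. This gives row 6. By Proposition 4, $PGL_3$ for $p\ge5$ is conjugate to $\Delta(0,0)$ of row 7.

**$A_2A_5<E_7$.** Here $p\ne2$ and $X$ is diagonal in $A_2A_2^{(6)}$. Let $\varepsilon$ be a weight of $3$. The only weights of $\Lambda^2S^23$ proportional to $\varepsilon$ are $\varepsilon$ and $-2\varepsilon$. So every candidate except $\Delta(0,0)$ is tight. We have seen that $\Delta(0,0)$ is reducible for $p=3$ and irreducible for $p\ge5$. Lemma 1 gives row 7.

## 8. Maximal rank in $E_8$

The subgroups in row 10 are maximal, hence irreducible.

### 8.1 Candidates in $D_8$

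Let $X<D_8$ be $D_8$-irreducible, and let $V$ be the natural module. Apart from natural modules in rank at least 5, the relevant nontrivial irreducible modules of dimension at most 16 are as follows, up to twists. Here $4'$ is a nontrivial twist of $4$.

| Type | Orthogonal, $p\ne2$ | Self-dual, $p=2$ |
|---|---|---|
| $A_2$ | 8 (7 if $p=3$) | 8 |
| $A_3$ | 6, 15 | 6, 14 |
| $B_2$ | 5, 10, 14 (13 if $p=5$), $4\otimes4'$ | $4^\circ$, $4\otimes4'$ |
| $G_2$ | 7, 14 (7 if $p=3$) | $6^\circ$, 14 |
| $B_3$ | 7, 8 | $6^\circ$, 8, 14 |
| $C_3$ | 14 (13 if $p=3$) | $6^\circ$, 8, 14 |
| $B_4$ | 9, 16 | $8^\circ$, 16 |
| $C_4$ | none | $8^\circ$, 16 |
| $D_4$ | 8 | 8 |

The modules marked $\circ$ are not orthogonal, since the group does not fit in the corresponding orthogonal group. The others are orthogonal. In particular, for $p=2$ the 14-dimensional ones all factor through the orthogonal summand of $\Lambda^26$ for $Sp_6$.

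Suppose first that $p=2$ and $X$ is irreducible in $B_7$. Apply (F3) to its image under the special isogeny $B_7\to C_7$. If this image is irreducible on the 14-dimensional module, then either $X=B_7$, or $X$ lies in $D_7$ and is reducible. Otherwise the module is $6+8$, and $X\le B_3D_4<D_4^2$.

In all other cases, $V$ is a sum of inequivalent orthogonal modules, with at most one trivial summand, and none if $p=2$. The possible sums are
$$8+8,\quad 7+8+1,\quad 16,\quad 15+1,\quad 5+10+1,\quad 5+5+5+1.$$
The first two put $X$ in $D_4^2$. The rest give rows 11 and 12, once Proposition 4 removes the classes $\ddagger$ for $p=2$. Note that the untwisted $5+10+1$ is $4\otimes4$. Note also that a decomposition with a summand of odd dimension determines a single $D_8$-class.

### 8.2 Rows 11 and 12

All these subgroups fill $D_8$. Indeed, a proper semisimple subgroup of maximal rank preserves a nontrivial orthogonal decomposition of $V$ into even-dimensional parts. Only $5+10+1$ and $5+5+5+1$ admit one. In those cases $C_{D_8}(T_X)$ induces $SO_4$ on the zero weight space, which meets every summand, so it preserves no such decomposition.

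The subgroups in row 11 are tight in $D_8$. Write $W(\rho)$ for the Weyl module whose highest weight is the half-sum of the positive roots. No weight of $S$ lies in the root lattice for $B_7$ or $B_4^\dagger$. The same holds for $A_3$, where $S=2W(\rho)$, and for $5+5^{[r]}+5^{[s]}+1$, where $S=2(4\otimes4^{[r]}\otimes4^{[s]})$.

For the remaining groups $B_2$, let $\pm x_1,\pm x_2$ be the weights of $4$, and put $16=W(\rho)$. The weights of $B_2^2$ on $S$ are the sums $\sum_{i,j\in\{1,2\}}z_{ij}$, where $z_{ij}\in\{\pm x_i,\pm y_j\}$. The number of $x$-terms is odd for $\dagger$ and even for $\ddagger$. Thus
$$S=(4,16)+(16,4)\ \text{ for }(B_2^2)^\dagger,\qquad S=2(4^{[r]}\otimes16^{[s]})\ \text{ for }5^{[r]}+10^{[s]}+1.$$
The weights of $4$ and $16$ are among $\pm x_i$ and $\pm2x_i\pm x_j$ with $i\neq j$. None is divisible by $p$ or lies in the root lattice. A nontrivially twisted weight has one of these two properties, so $S$ has no zero weight.

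By Lemma 1, the subgroups in row 11 are irreducible and pairwise non-conjugate. They are not conjugate to those in row 12, which have weight 0 on $S$.

For row 12, compute the character of $L(G)$ in $A_8$ or $A_4^2$, using Proposition 4. The group $B_4^\ddagger$ has two factors of dimension 84, so it is irreducible by Lemma 3. For $\Delta(0,r)$,
$$L(G)=10+14+10^{[r]}+14^{[r]}+2(5\otimes10^{[r]})+2(10\otimes5^{[r]}),$$
which determines $r$. If $r=0$ then $5\otimes10=35+10+5$, with $35=25+10$ for $p=3$.

If $p\ne5$ there is no trivial factor. If $p=5$ there are two, and the other factors have dimension 13 or a multiple of 5. Each partition in Lemma 3 would then need at least three trivial factors. So $\Delta(0,r)$ is irreducible.

### 8.3 The subgroups $A_8$ and $A_4^2$

By Proposition 4, irreducible subgroups of $SO_9<A_8$ or $SO_5^2<A_4^2$ are conjugate into $D_8$. The other proper candidates are the groups in row 14, with $p$ arbitrary, and the diagonal subgroups of $A_4^2$.

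The former are reducible for $p=3$, by Proposition 4. For $p\neq3$, compute their characters in $D_4^2$. The factors have dimensions $64^3,10^4,8^2$, with each 10 replaced by $9,1$ if $p=2$. Only the partition $(91,64^2,14^2,1)$ can hold three factors 64, and 14 is not a sum of the available dimensions. So row 14 is irreducible. Its conjugacy is treated in §8.6.

No weight of the $A_4$-module $5$ is proportional to a weight of $10$. So all diagonal subgroups of $A_4^2$ are tight. A generator of $N_G(A_4^2)/A_4^2$ swaps the factors and dualises one of them. Lemma 1 gives row 15.

### 8.4 The subgroup $D_4^2$

For each $i$, the group $M=D_4^2$ lies in a $D_8$ with natural module $(8_i,1)\perp(1,8_i)$. So $X\le M$ is reducible if it fixes a nonzero vector in both summands, or if they are isomorphic irreducible $X$-modules.

By (F3) and the table in §8.1, if $X$ is irreducible its projections are therefore both $D_4$, both $B_3$, or both $PGL_3$ with $p\neq3$. In the last case Proposition 4 conjugates $X$ into $A_8$.

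In type $D_4$, the normaliser brings $X$ to the form $(1,\theta F^r)$ with $\theta\in\{1,\iota,\tau\}$. If $r=0$ and $\theta\ne\tau$, then $\theta$ fixes some $8_i$ and $X$ is reducible. Otherwise $X$ is tight, since $8_i\otimes8_j^{[r]}$ has weight 0 only when $i=j$ and $r=0$.

In type $B_3$, the projections must fix vectors in different modules $8_i$. The normaliser brings $X$ to $\Delta(0,r)<B_3B_3$, and considering $8_3$ shows that $r>0$. Then
$$L(G)/L(M)=(7+1)\otimes8^{[r]}+8\otimes(7+1)^{[r]}+8\otimes8^{[r]}$$
has no zero weight.

All these subgroups fill $M$, since the only proper semisimple subgroup of maximal rank in $D_4$ is $A_1^4$. Lemma 1 gives row 13.

### 8.5 The subgroup $A_2E_6$

Here $X$ has type $A_2$. The normaliser of $A_2E_6$ induces $\operatorname{Aut}E_6$, so we may assume that the projection of $X$ to $E_6$ is in row 1, 2 or 3. In the first two cases the projection is primitive, so $X$ fills $A_2E_6$.

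*Projection $A_2^{(27)}$.* Its graph automorphism is induced in $E_6$, so $X=\Delta(r,s)$. Let $\varepsilon$ be a weight of $3$. The only nonzero weights of $27$ proportional to $\varepsilon$ are $\pm3\varepsilon$. So $X$ is tight unless $p=3$ and $(r,s)=(1,0)$. In that case $L(G)$ has two factors of dimension 81, and Lemma 3 shows that $X$ is irreducible. This gives row 17.

*Projection in row 2.* Now $p=3$, and $X=\Delta(a,b,c)$ or $\Delta(a,b^*,c)$ with $b\ne c$. Put $U=3$ or $3^*$ accordingly. A weight of $X$ on $3^*\otimes27$ has the form
$$-3^a\varepsilon+3^b\mu+3^c\alpha.$$
Here $\alpha$ is a root or 0, and $\mu$ is congruent to the weights of $U$ modulo the root lattice.

Suppose this weight vanishes. If $c<\min(a,b)$, then $\alpha=0$, since no root is divisible by 3. So in every case we may divide by $3^{\min(a,b)}$ and reduce modulo the root lattice. This gives $a=b$ and $U=3$.

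Thus $X$ is tight unless it is $\Delta(a,a,c)$. The first two factors $A_2$ form the subgroup $A_2\tilde A_2$ of $F_4=C_G(G_2)^\circ$, and $\Delta(a,a,c)$ projects onto its untwisted diagonal of adjoint type. So $\Delta(a,a,c)$ is reducible by Proposition 4. This gives row 18.

In rows 17 and 18, the parameters are determined by the pair of $X$-modules $(3,27)$ up to simultaneous duality. By Lemma 1(b), these subgroups are pairwise non-conjugate.

*Projection in $A_2^3$.* Now $X$ is diagonal in $M=A_2^4$. The group $N=N_G(M)/M$, of order 48, consists of the signed permutations preserving $\mathcal C$. The unsigned ones are the three cyclic permutations of the last three coordinates. So $N$ is transitive on the 16 patterns of stars, and $X$ is conjugate to some $\Delta(a,b,c,d)$. Within an $N$-orbit, the twists are unique up to cyclic permutation of $b,c,d$.

If $b=c=d$, the projection to $E_6$ is reducible. Otherwise (∗) shows that $X$ is tight in $M$, unless $p=2$ and some word $w$ gives a summand $U\otimes U\otimes U^{*[1]}$.

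Such a word is orthogonal to $v=(2^a,2^b,2^c,2^d)\in\mathbb F_3^4$. As $v\notin\mathcal C=\mathcal C^\perp$, the word is unique up to sign. So $X$ is tight in the subgroup $A_2E_6$ obtained by adjoining the summands $\pm w$ to $M$. Its projection to this $E_6$ is the irreducible subgroup $\Delta(0,0,1^*)$ of §7. Hence row 16 is irreducible.

To compare row 16 with [T1], note that a transposition in $N/\{\pm1\}\cong S_4$ reverses the relative sign of the two coordinates it fixes. With four or three distinct twists, this gives the 8 or 4 representatives used there. With two distinct twists, the orbit is determined by the twist in the unique position at which the sign vector differs from a word of $\mathcal C$.

### 8.6 Conjugacy of the subgroups $A_2$

First we separate the rows. By Lemma 1:

- In row 14, $E(X)=G$, since $X$ fills $A_8$ and has weight 0 on $\Lambda^39$. This row requires $p\ne3$.
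- In row 16, $E(X)$ is $A_2^4$, or possibly $A_2E_6$ when $p=2$.
- In rows 17 and 18, which require $p\ne2$, we have $E(X)=A_2E_6$, except for one subgroup with $p=3$ and $E(X)=G$.

So there are no conjugacies between these three collections. For $p=3$, Lemma 1 also settles conjugacy within row 16.

It remains to treat conjugacy within rows 14 and 16 for $p\ne3$. Let $M=A_8$ or $A_2^4$ respectively. Its centre $Z$ is a 3-group with $C_G(Z)^\circ=M$. The group $C=C_G(X)$ is finite, and $C\cap M=Z$ by Schur's lemma. So $N_C(Z)/Z$ embeds in $N_G(M)/M$.

For $A_8$, this quotient has order at most 2. For $A_2^4$, it fixes the parameters of $X$, so it is trivial because $b,c,d$ are not all equal. In both cases $Z$ is a Sylow 3-subgroup of $C$.

Suppose $X^g\le M$. Then $Z$ and $Z^g$ are both Sylow 3-subgroups of $C_G(X^g)$. After multiplying $g$ by an element of this centraliser, we may assume that $g$ normalises $Z$, and hence $M$.

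The subgroups in row 16 lie in distinct $N_G(M)$-classes by §8.5. So do those in row 14, because their 9-dimensional modules are inequivalent even up to duality. This completes the proof of the theorem. ∎

## References

[BHKT] G. Böckle, M. Harris, C. Khare, J. A. Thorne, *$\hat G$-local systems on smooth projective curves are potentially automorphic*, Acta Math. 223 (2019); arXiv:1609.03491.

[BT] A. Borel, J. Tits, *Éléments unipotents et sous-groupes paraboliques de groupes réductifs I*, Invent. Math. 12 (1971).

[CST] D. A. Craven, D. I. Stewart, A. R. Thomas, *A new maximal subgroup of $E_8$ in characteristic 3*, Proc. Amer. Math. Soc. 150 (2022), 1435–1448.

[D] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Amer. Math. Soc. Transl. (2) 6 (1957).

[K] G. R. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[LS1] M. W. Liebeck, G. M. Seitz, *Reductive subgroups of exceptional algebraic groups*, Mem. Amer. Math. Soc. 121 (1996), no. 580.

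[LS2] M. W. Liebeck, G. M. Seitz, *The maximal subgroups of positive dimension in exceptional algebraic groups*, Mem. Amer. Math. Soc. 169 (2004), no. 802.

[LT] M. W. Liebeck, D. M. Testerman, *Irreducible subgroups of algebraic groups*, Q. J. Math. 55 (2004).

[Lü] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001).

[S] D. I. Stewart, *The reductive subgroups of $F_4$*, Mem. Amer. Math. Soc. 223 (2013), no. 1049.

[T1] A. R. Thomas, *Simple irreducible subgroups of exceptional algebraic groups*, J. Algebra 423 (2015); arXiv:1310.2563.

[T2] A. R. Thomas, *The irreducible subgroups of exceptional algebraic groups*, Mem. Amer. Math. Soc. 268, no. 1307; arXiv:1608.05103.
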